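\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\qe}{\mathfrak{q}}
\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{lemma}{Lemma}

\begin{document}

\title[Elliptic arcsine law]{A short proof of\\ the elliptic arcsine law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the limit shape problem for the instanton measure of $U(1)$
$\mathcal N=2^*$ gauge theory. We give an elementary, self-contained proof of
the Grekov--Nekrasov formula for its limit shape, with an explicit exponential
bound on deviations. The elliptic part of the proof is one application of the
argument principle and one of Jensen's formula. The classical arcsine law
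follows as a limit.
\end{abstract}

\maketitle

\section{Introduction}

In 1977 A.~Vershik and S.~Kerov \cite{VK}, and independently B.~Logan and
L.~Shepp \cite{LS}, discovered that a Young diagram $\lambda$ with $N$ boxes,
drawn with the Plancherel probability $N!\prod_{\square\in\lambda}h_\square^{-2}$,
looks deterministic on the scale $\sqrt N$. Here
$h_{(i,j)}=\lambda_i-j+\lambda^t_j-i+1$ is the hook length. The slope of the
limiting boundary is an arcsine.

Gauge theory leads to a deformation of this ensemble \cite{NO}, defined on
diagrams of all sizes:
\begin{equation}\label{eq:measure}
\bmu[\lambda]=\frac{W(\lambda)}{Z}\,,\qquad
W(\lambda)=\qe^{|\lambda|}\prod_{\square\in\lambda}
\Big(1-\frac{m^2}{\hbar^2h_\square^2}\Big)\,,\qquad
Z=\sum_\lambda W(\lambda)\,.
\end{equation}
Here $\hbar>0$, $0<\qe<1$ and $m\in\ii\BR$. The measure is even in $m$, and for
$m=0$ it does not depend on $\hbar$, so we write
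\[
\qe=e^{-\beta},\qquad m=-\ii M,\qquad \beta,M>0 .
\]
A.~Grekov and N.~Nekrasov \cite{GN} found the $\hbar\to0$ limit shape of
\eqref{eq:measure}. As we shall see, their answer is equivalent to
\begin{equation}\label{eq:answer}
\begin{gathered}
f_*(x)=\frac1{2\pi}\int_{-\pi}^{\pi}|x-MX(\theta)|\,d\theta\,,\\
X(\theta)=\sum_{r\in\BZ_{\ge0}+\frac12}
\frac{2\qe^r\sin\theta}{1-2\qe^r\cos\theta+\qe^{2r}}\,.
\end{gathered}
\end{equation}

The derivation in \cite{GN} takes the concentration of the measure from
\cite{NO} and the regularity of $qq$-characters from \cite{N}. These give a
nonlinear difference equation of infinite order. It is solved by an infinite
product identity, and the shape is read off from the jump across a cut. The
underlying elliptic curve had been obtained in \cite{NO} from the saddle point
equation of a variational problem (cf.\ \cite{KKN} for a matrix model with the
same kernel). The correlation functions of \eqref{eq:measure} are accessible
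through the periodic Schur process \cite{B,BB}.

This note proves the limit shape theorem without using any of these results.
Written as \eqref{eq:answer}, the shape is an average over a circle, a form
familiar from Schur measures \cite{O}. Our main observation is that the saddle
point equation then becomes Jensen's formula for a function with two zeros and
two poles, so that no equation has to be solved. The rest is completing a
square. That step adapts the treatment of the Plancherel hook integral by
Vershik and Kerov \cite{VK2} (see also \cite[\S2]{Bu}), and positivity of the
square comes from convexity, as in P\'olya's criterion for characteristic
functions.

Section {\bf 2} completes the square. Section {\bf 3} shows that
\eqref{eq:answer} is the optimal profile. Section {\bf 4} sums over diagrams and
ends the proof, with Theorem \ref{thm:main}. Section {\bf 5} deduces the edge
behavior, the spectral curve and the classical arcsine law, and section {\bf 6}
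lists some further questions. The Appendix recalls Jensen's formula.

\section{Profiles, hooks, the action}

Draw the box $(i,j)$ as a square with horizontal and vertical diagonals of
length $2\hbar$ and top vertex $\hbar(j-i,\,i+j)$. The upper boundary of
$\lambda$, continued by $|x|$, is the graph of a function $f_\lambda$. More
generally, a \emph{profile} is a $1$-Lipschitz function $f$ on $\BR$ which equals
$|x|$ for large $|x|$. The difference $f(x)-|x|$ is then nonnegative, and it does
not increase as $x$ moves away from $0$.

We have $\log W(\lambda)=\sum_{\square}\big(K(\hbar h_\square)-\beta\big)$, where
\[
K(s)=\log\Big(1+\frac{M^2}{s^2}\Big).
\]
This kernel is even, positive and integrable on $\BR$. For $s>0$,
\begin{equation}\label{eq:K}
\begin{aligned}
0<-K'(s)&=\frac{2M^2}{s(s^2+M^2)}\le\frac2s\,,\\
0<K''(s)&=\frac{2M^2(3s^2+M^2)}{s^2(s^2+M^2)^2}\le\frac6{s^2}\,.
\end{aligned}
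\end{equation}
Define the area and the action of a profile by
\begin{gather}
A(f)=\frac12\int_\BR\big(f(x)-|x|\big)\,dx\,,\notag\\
S(f)=\frac14\iint_{x<y}K(y-x)\big(1+f'(x)\big)\big(1-f'(y)\big)\,dx\,dy
-\beta A(f)\,.\label{eq:action}
\end{gather}
Thus $A(f_\lambda)=\hbar^2|\lambda|$. The slope of $f_\lambda$ is $+1$ on the
intervals $I_j$ and $-1$ on the intervals $J_i$, where
\[
I_j=\hbar\,(j-\lambda_j^t-1,\ j-\lambda^t_j),\qquad
J_i=\hbar\,(\lambda_i-i,\ \lambda_i-i+1),\qquad i,j\ge1 .
\]
The interval $J_i$ lies to the right of $I_j$ exactly when $(i,j)\in\lambda$, and
then $J_i=I_j+\hbar h_{(i,j)}$. Therefore
\begin{equation}\label{eq:cells}
S(f_\lambda)-\hbar^2\log W(\lambda)=\sum_{(i,j)\in\lambda}
\iint_{I_j\times J_i}\big(K(y-x)-K(\hbar h_{(i,j)})\big)\,dx\,dy\ \ge 0 .
\end{equation}
The inequality holds because $K$ is convex on $(0,\infty)$ and $y-x$ has mean
$\hbar h_{(i,j)}$ on $I_j\times J_i$.

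Let $\omega$ be the distribution of $MX(\theta)$ for uniform $\theta$, so that
$f_*(x)=\int|x-y|\,\omega(dy)$. Since $X$ is odd, $\omega$ has mean zero and
support $[-x_*,x_*]$, where $x_*=M\max X>0$. Hence $f_*$ is a profile, equal to
$|x|$ for $|x|\ge x_*$. Its \emph{potential} is
\[
U(x)=\int K(x-y)\,\omega(dy).
\]

Write an arbitrary profile as $f=f_*+g$. The function $g$ is $2$-Lipschitz and
compactly supported. Expand \eqref{eq:action} in $g$. The terms $K(y-x)g'(x)$
and $K(y-x)g'(y)$ integrate to zero, as $K$ is integrable and $\int g'=0$. What
is left is
\[
S(f_*)-S(f)=\frac\beta2\int g+\frac14\int g'\cdot(K*f_*')
+\frac18\iint_{\BR^2}K(x-y)g'(x)g'(y)\,dx\,dy .
\]
In the second term we integrate by parts, using $(K*f_*')'=K*2\omega=2U$. In the
third we substitute
\[
K(x-y)=\int_{-\infty}^{\min(x,y)}du\int_{\max(x,y)}^{\infty}dv\ K''(v-u)
\]
and integrate over $x,y\in(u,v)$ first. Fubini's theorem applies because $K''>0$
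and $K$ is integrable. We obtain the exact identity
\begin{equation}\label{eq:square}
\begin{aligned}
D(f):=S(f_*)-S(f)={}&\frac12\int_\BR(\beta-U)\,g\\
&+\frac18\iint_{u<v}K''(v-u)\big(g(v)-g(u)\big)^2\,du\,dv .
\end{aligned}
\end{equation}

\section{The potential of the elliptic profile}

We now show that $U=\beta$ on $[-x_*,x_*]$. Consider the meromorphic function on
$\BC^\times$
\[
\xi(w)=m\sum_{r\in\BZ_{\ge0}+\frac12}
\Big(\frac{\qe^rw}{1-\qe^rw}-\frac{\qe^rw^{-1}}{1-\qe^rw^{-1}}\Big),
\]
which is the function $x(z)$ of \cite{GN} at $z=\qe^{1/2}w$. It satisfies
\begin{equation}\label{eq:xi}
\xi(e^{\ii\theta})=MX(\theta),\qquad \xi(\qe w)=\xi(w)+m .
\end{equation}
The first equality holds term by term. For the second, $\xi(\qe w)-\xi(w)$
telescopes to $-m\big(\frac{z}{1-z}+\frac{z^{-1}}{1-z^{-1}}\big)=m$.

Fix $x\in[-x_*,x_*]$ and look at $\xi-x$ on the annulus $\qe\le|w|\le\qe^{-1}$.
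It has two poles there, both simple, at $w=\qe^{\pm1/2}$. By \eqref{eq:xi}, its
imaginary part on each boundary circle is a nonzero constant, so both winding
numbers vanish. By the argument principle it has \emph{exactly two zeros},
counted with multiplicity.

\emph{Both zeros lie on the unit circle.} Indeed, if $|x|<x_*$, the periodic
function $MX$ takes the value $x$ at two distinct points of a period, by the
intermediate value theorem. If $|x|=x_*$, it takes this value at a critical
point, which is a double zero.

By \eqref{eq:xi} again,
\[
U(x)=\frac1{2\pi}\int_{-\pi}^{\pi}\log
\frac{|\xi(\qe e^{\ii\theta})-x|\;|\xi(\qe^{-1}e^{\ii\theta})-x|}
{|\xi(e^{\ii\theta})-x|^2}\,d\theta .
\]
Jensen's formula \eqref{eq:jensen} evaluates this integral. Each of the two
zeros contributes $\beta$, and each of the two poles contributes $-\beta/2$. Thus
\begin{equation}\label{eq:U}
U(x)=\beta\qquad\text{for }|x|\le x_* .
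\end{equation}
For $|x|>x_*$ we have $U(x)\le\beta$, because $K$ decreases with distance, and
$g(x)=f(x)-|x|\ge0$. So \emph{both integrands in \eqref{eq:square} are
nonnegative}, and $f_*$ maximizes the action.

The count of zeros also puts $f_*$ in the form given in \cite{GN}. It shows that
$X$ attains its maximum at a single point $\theta_*$ of the period, that
$X''(\theta_*)\ne0$, and that $\pm\theta_*$ are the only critical points:
anything else would produce a third zero. Here $\theta_*\in(0,\pi)$, since $X$
has the sign of $\sin\theta$. So for $|x|\le x_*$ there are unique
\[
\theta_+(x)\in[-\theta_*,\theta_*],\qquad
\theta_-(x)\in[\theta_*,2\pi-\theta_*]\qquad\text{with}\quad MX(\theta_\pm(x))=x,
\]
and $MX>x$ exactly on the arc $(\theta_+,\theta_-)$. Differentiating
\eqref{eq:answer}, we find that $f_*\in C^1(\BR)$ and
\begin{equation}\label{eq:slope}
f_*'(x)=\frac1{2\pi}\int_{-\pi}^\pi\operatorname{sgn}\big(x-MX(\theta)\big)\,d\theta
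=1+\frac{\theta_+(x)-\theta_-(x)}{\pi}\,,\qquad |x|\le x_* .
\end{equation}

\section{Concentration on the limit shape}

The measure depends on $M$ and $\hbar$ only through $M/\hbar$, so we may choose
the unit of length to make $x_*=1$. Let $\hbar\le\frac12$ and $0\le\delta\le1$,
and let $\|\cdot\|$ be the supremum norm on $\BR$. By \eqref{eq:K}, both $-K'$
and $K''$ are bounded below on $(0,6]$ by
\begin{equation}\label{eq:kappa}
\kappa=\frac{M^2}{18\,(36+M^2)}<\frac1{18}\,.
\end{equation}
In particular $\beta-U(x)\ge U(1)-U(2)\ge\kappa$ for $|x|\ge2$.

\subsection{Profiles far from $f_*$}
Suppose $\|g\|\ge\delta$. Outside $[-1,1]$ the function $g$ is nonnegative and
does not increase away from the origin, so $|g(u_0)|\ge\delta$ for some
$u_0\in[-1,1]$. If $g(3)\ge\delta/4$, the interval $[2,3]$ contributes at least
$\kappa\delta/8$ to the first term of \eqref{eq:square}. Otherwise
$|g(v)-g(u)|\ge\delta/4$ whenever $|u-u_0|\le\delta/4$ and $v\in[3,4]$, so the
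second term is at least $\frac\kappa8\cdot\frac\delta2\cdot\frac{\delta^2}{16}$.
In either case
\begin{equation}\label{eq:far}
D(f)\ge\frac{\kappa\delta^3}{256}\,.
\end{equation}
Next, $f(x)-|x|$ is $2$-Lipschitz. Comparing its values at $\pm x$ and
$\pm(x+2)$ for $x\in[0,2]$, we see that its integral over $[-2,2]$ is at most
$16+\int_{|x|\ge2}g$. Hence $A(f)\le8+\int_{|x|\ge2}g$, and the first term of
\eqref{eq:square} gives
\begin{equation}\label{eq:big}
D(f)\ge\frac\kappa2\big(A(f)-8\big).
\end{equation}
Average \eqref{eq:far} and \eqref{eq:big} with weights $1-\hbar$ and $\hbar$, and
use \eqref{eq:cells}. For $\|f_\lambda-f_*\|\ge\delta$ this yields
\begin{equation}\label{eq:one}
\log W(\lambda)\le\frac{S(f_*)}{\hbar^2}-\frac{\kappa\delta^3}{512\,\hbar^2}
+\frac{4\kappa}\hbar-\frac{\kappa\hbar}2|\lambda| .
\end{equation}
By Euler's product,
$\log\sum_\lambda e^{-t|\lambda|}=\sum_{k\ge1}\frac1{k(e^{kt}-1)}\le\frac{\pi^2}{6t}$
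for $t>0$. Since $4\kappa+\frac{\pi^2}{3\kappa}\le\frac4\kappa$, we get
\begin{equation}\label{eq:upper}
\log\sum_{\|f_\lambda-f_*\|\ge\delta}W(\lambda)\le
\frac{S(f_*)}{\hbar^2}-\frac{\kappa\delta^3}{512\,\hbar^2}+\frac4{\kappa\hbar}\,.
\end{equation}
The case $\delta=0$ shows that $Z$ is finite.

\subsection{One diagram close to $f_*$}
Let $\nu$ consist of all boxes lying on or below the graph of $f_*$. Together
with any point, the region under this graph contains the downward cone with
slopes $\pm1$ issuing from that point. So $\nu$ is a Young diagram. A box
containing a point $(x,y)$ lies in the cone issuing from $(x,y+2\hbar)$.
Therefore $g=f_\nu-f_*$ takes values in $[-2\hbar,0]$, and it vanishes outside
$[-1,1]$.

The first term of \eqref{eq:square} is now zero, by \eqref{eq:U}. In the second,
$|g(u+s)-g(u)|$ is at most $2\min(s,\hbar)$, and for each $s>0$ it vanishes for
$u$ outside a set of length $4$. By \eqref{eq:K},
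\[
D(f_\nu)\le\frac18\int_0^\infty\frac6{s^2}\cdot16\min(s,\hbar)^2\,ds=24\hbar .
\]
For $\lambda=\nu$ the squares in \eqref{eq:cells} are disjoint and lie in the
triangle $-1\le x<y\le1$. With $s=y-x$, the integrand is at most
$K(s)-K(s+\hbar)\le2\log(1+\hbar/s)$, by \eqref{eq:K}. Hence
\[
S(f_\nu)-\hbar^2\log W(\nu)\le4\int_0^2\log\Big(1+\frac\hbar s\Big)ds
\le4\hbar\log\frac9\hbar\,.
\]
Adding the last two bounds,
\begin{equation}\label{eq:lower}
\log Z\ge\log W(\nu)\ge\frac{S(f_*)}{\hbar^2}
-\frac1\hbar\Big(24+4\log\frac9\hbar\Big).
\end{equation}
Subtract \eqref{eq:lower} from \eqref{eq:upper} and note that $24\le2/\kappa$.
Together with \eqref{eq:slope}, this proves the theorem of \cite{GN} in the
following quantitative form.

\begin{theorem}\label{thm:main}
Fix $0<\qe<1$ and $m=-\ii M$ with $M>0$. As $\hbar\to0$, the profile $f_\lambda$
of a diagram distributed according to \eqref{eq:measure} converges in
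probability, uniformly on $\BR$, to the $C^1$ function $f_*$ given by
\[
\begin{cases}
f_*'(x)=1+\dfrac{\theta_+(x)-\theta_-(x)}\pi\,,& |x|\le x_*\,,\\[6pt]
f_*(x)=|x|\,,& |x|\ge x_*\,.
\end{cases}
\]
More precisely, in units where $x_*=1$, and with $\kappa$ as in
\eqref{eq:kappa},
\begin{equation}\label{eq:bound}
\bmu\big[\,\|f_\lambda-f_*\|\ge\delta\,\big]\le
\exp\Big(-\frac{\kappa\delta^3}{512\,\hbar^2}+\frac6{\kappa\hbar}
+\frac4\hbar\log\frac9\hbar\Big)
\end{equation}
for all $0<\delta\le1$ and $0<\hbar\le\frac12$.
\end{theorem}

\section{Asymptotics and limits}

The proof is complete. We add three consequences, which recover the accompanying
statements of \cite{GN}.

\subsection{The edge}
Differentiating $\xi$ shows that $X'$ is an elliptic function:
\[
X'(\theta)=\sum_{r\in\BZ+\frac12}\frac{\qe^re^{\ii\theta}}{(1-\qe^re^{\ii\theta})^2}\,.
\]
By \eqref{eq:slope}, $\pi Mf_*''=1/X'(\theta_+)-1/X'(\theta_-)$ on $(-x_*,x_*)$.
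Since $X''(\theta_*)\neq0$, Taylor expansion at $\theta_*$ gives
\begin{equation}\label{eq:edge}
f_*''(x)\sim\frac{2}{\pi\sqrt{2M|X''(\theta_*)|\,(x_*-x)}}\,,\qquad x\uparrow x_* .
\end{equation}
This is the edge formula of \cite{GN}. The coefficient of $(x_*-x)^{-1/2}$ is
proportional to $M^{-1/2}$, so we do not reproduce the further expression for it
in terms of $\qe$ alone that is printed in the arXiv version of \cite{GN}.

\subsection{The $Y$-observable and the spectral curve}
For $x\notin\BR$ let
\[
{\bf Y}(x)=\exp\frac12\int\log(x-y)f_\lambda''(y)\,dy\,,\qquad
Y(x)=\exp\int\log(x-y)\,\omega(dy)\,.
\]
With $g=f_\lambda-f_*$, the ratio of the two is
$\exp\big(-\frac12\int g(y)(x-y)^{-2}dy\big)$. For fixed $x$ the exponent is both
$O(\|g\|)$ and $O(1+\hbar^2|\lambda|)$. For small $\hbar$, an extra factor
$e^{C\hbar^2|\lambda|}$ is absorbed by half of the last term of \eqref{eq:one},
so diagrams with $\|g\|\ge\delta$ remain negligible. It follows that
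\[
\Big\langle\prod_{k=1}^n{\bf Y}(x_k)^{\pm1}\Big\rangle\ \longrightarrow\
\prod_{k=1}^nY(x_k)^{\pm1},\qquad\hbar\to0,
\]
for any non-real $x_k$ and any choice of signs. This is the factorization from
which \cite{GN} starts.

The function $Y$ is holomorphic and nonzero off $[-x_*,x_*]$, and $Y(x)\sim x$ at
infinity. By \eqref{eq:edge} the density of $\omega$ lies in $L^{3/2}$, so
$\log|Y|$ is continuous on $\BC$. By section 3, neither $\xi(w)$ nor $\xi(\qe w)$
belongs to $[-x_*,x_*]$ when $1<|w|<\qe^{-1}$. On this annulus
\[
\Phi(w)=\frac{Y(\xi(w))}{\qe^{1/2}\,w\,Y(\xi(\qe w))}
\]
is therefore holomorphic and nonzero, with value $1$ at the pole $\qe^{-1/2}$ of
$\xi$. Eq.~\eqref{eq:U} says that $|Y(x\pm m)/Y(x)|=\qe^{-1/2}$ on $[-x_*,x_*]$,
so $|\Phi|\to1$ at both boundary circles. By the maximum principle
$\Phi\equiv1$, that is,
\[
z=\frac{Y(x)}{Y(x+m)}\qquad\text{for}\quad x=\xi(\qe^{-1/2}z),\quad
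\qe^{1/2}<|z|<\qe^{-1/2}.
\]
This is the relation which \cite{GN} extracts from the $qq$-character.

\subsection{Back to the arcsine law}
Let $\qe\to0$, keeping $\hbar$ and $x_*=1$ fixed. Since
$X(\theta)=2\qe^{1/2}\sin\theta+O(\qe)$, we have $\qe M^2\to\frac14$ and
$\kappa\to\frac1{18}$, and $f_*$ tends uniformly to
\[
f_{VK}(x)=\frac1{2\pi}\int_{-\pi}^\pi|x-\sin\theta|\,d\theta=
\begin{cases}
\frac2\pi\big(x\arcsin x+\sqrt{1-x^2}\big),&|x|\le1,\\
|x|,&|x|\ge1.
\end{cases}
\]
The weights $W(\lambda)$ tend to $\prod_\square(2\hbar h_\square)^{-2}$. For
small $\qe$ they are dominated by the summable weights with $\qe=\frac12$, $M=1$.
So $\bmu$ converges in total variation to the mixture of Plancherel measures in
which $|\lambda|$ is Poisson with mean $1/(4\hbar^2)$. Under this mixture the
probability that $\|f_\lambda-f_{VK}\|>\delta$ obeys \eqref{eq:bound} with
$\kappa=\frac1{18}$. Take $\hbar=1/(2\sqrt N)$ and condition on $|\lambda|=N$, an
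event of probability at least $1/(e\sqrt N)$. The bound still tends to zero as
$N\to\infty$, which is the theorem of \cite{VK,LS}.

\section{Conclusions and further questions}

The proof separates the probability from the function theory. Sections 2 and 4
use only that $K$ is integrable, decreasing and convex, with the bounds
\eqref{eq:K}. The elliptic curve is needed for the single identity \eqref{eq:U}.

We have made no attempt to optimize the power $\delta^3$ in \eqref{eq:bound}. The
argument relies on positivity of the weights, so it does not address complex
parameters or formal higher times, for which $qq$-characters are well suited. It
would be interesting to know whether a similar count of zeros handles the quiver
models of \cite{GN2} in the range where their measures are positive.

\section{Appendix. Jensen's formula for an annulus}

We recall the classical formula in the form used in section 3.

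\begin{lemma}
Let $F$ be meromorphic near the annulus $e^{-\beta}\le|w|\le e^\beta$, with no
zeros or poles on its boundary. Then
\begin{equation}\label{eq:jensen}
\frac1{2\pi}\int_{-\pi}^\pi\log
\frac{|F(e^{-\beta+\ii\theta})|\,|F(e^{\beta+\ii\theta})|}{|F(e^{\ii\theta})|^2}\,d\theta
=\sum_a\operatorname{ord}_a(F)\,\big(\beta-\big|\log|a|\big|\big),
\end{equation}
where $a$ runs over the zeros and poles in the annulus, and poles have negative
order.
\end{lemma}

\begin{proof}
Both sides are additive under multiplication of functions, so two cases suffice.
If $F$ has no zeros or poles, then $\log|F|$ is harmonic, its mean over
$|w|=e^s$ is affine in $s$, and both sides vanish. If $F=w-a$, this mean is
$\max(s,\log|a|)$, also when $|a|=e^s$. The left side is then
$\log|a|+\beta-2\max(0,\log|a|)=\beta-\big|\log|a|\big|$.
\end{proof}

\end{document}
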